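\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sing}{\operatorname{Sing}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\title{The Mumford-Shah conjecture in $\R^N$ for data with a symmetry of codimension two.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We determine all the interior singularities of Mumford-Shah minimizers in $\R^3$ when the domain and the image are invariant under the rotations about an axis. Every minimizer inherits the symmetry. Its singular set is a locally finite union of $C^1$ surfaces, which end along circles or meet by three along circles, and it is regular on the axis. No smallness, flatness or connectedness is assumed. The same description holds in $\R^N$ for every compact connected group of rotations whose generic orbits have codimension two, except that for $N\geq 8$ a minimal cone of Simons type is not excluded at the origin. For all these data we obtain the two statements conjectured by De Giorgi: the non-regular points have locally finite $H^{N-2}$ measure, and the gradient is in $L^p_{loc}$ for every $p<4$. The main new tool is a monotonicity formula on the axis. Away from the axis we use the recent classification of planar global minimizers.

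\section*{Introduction}

Let $\Omega\subset\R^N$ be a bounded open set and let $g\in L^\infty(\Omega)$. For $K$ relatively closed in $\Omega$ and $u\in W^{1,2}(\Omega\setminus K)$, the Mumford-Shah functional is
$$J(u,K):=\int_{\Omega\setminus K}\big(|\nabla u|^2+(u-g)^2\big)dx+H^{N-1}(K).$$
By a \emph{minimizer} we mean a pair which minimizes $J$ and which is reduced, that is, $H^{N-1}(K\cap B)>0$ for every ball $B$ centered on $K$. Minimizers exist by \cite{dcl}. We write
$$\omega_2(x,r):=\frac1{r^{N-1}}\int_{B(x,r)\setminus K}|\nabla u|^2dx$$
for the normalized energy. A point of $K$ is \emph{regular} if $K$ is a $C^{1,\alpha}$ hypersurface near it, and $\Sing(K)$ is the set of the other points of $K$.

Mumford and Shah conjectured that for $N=2$ the set $K$ is a locally finite union of $C^1$ arcs, which may end freely or meet by three. The question reduces to the classification of the blow-up limits, called global minimizers. After the work of Bonnet \cite{b} and of David and L\'eger \cite{dl}, this classification was recently completed by Deangelis \cite{dea} (see also \cite{oai}).

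Much less is known for $N\geq3$. De Giorgi \cite{dg} conjectured that $\Sing(K)$ has locally finite $H^{N-2}$ measure and that $\nabla u\in L^p_{loc}$ for all $p<4$. It is known that almost every point of $K$ is regular \cite{afp}, and that $\nabla u\in L^p_{loc}$ for some $p>2$, which forces $\Sing(K)$ to have dimension less than $N-1$ \cite{dpf}. In $\R^3$, Lemenant proved an energy decay in the complement of sets that are close to a minimal cone \cite{l1}, and deduced that $K$ is a $C^{1,\alpha}$ image of a minimal cone wherever $\omega_2$ is small \cite{l2}. About the points where $\omega_2$ is not small, there are rigidity results for global minimizers whose singular set is a cone or lies in a half-plane \cite{l3,l4}.

Here we give a complete description, with no smallness assumption, when the data are symmetric. We begin with the three-dimensional case.

\begin{theo}\label{th1}
Let $\Omega\subset\R^3$ and $g\in L^\infty(\Omega)$ be invariant under the rotations about an axis. Then every minimizer $(u,K)$ is invariant. Each point of $K$ has a neighborhood in which $K$ is one of the following:

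$i)$ a $C^{1,\alpha}$ surface;

$ii)$ a $C^1$ surface with boundary;

$iii)$ three $C^1$ surfaces meeting at $120^\circ$ along their common boundary.

\noindent On the axis only $i)$ occurs. The set $\Sing(K)$ is a locally finite union of circles, and $\nabla u\in L^{4,\infty}_{loc}(\Omega)$.
\end{theo}

The symmetry turns $J$ into a functional on a half-plane, weighted by the distance to the axis. The planar theorem does not settle this problem, for two reasons. The main one is that the weight vanishes on the axis. Blow-up limits there are three-dimensional, and singular circles could accumulate at a conical or self-similar point. The second is that the theorems which give a tangent at a crack-tip \cite{am,dlfg,dlf} concern the functional without weight.

Symmetry alone gives no decay of $\omega_2$ on the axis. Indeed, rotate the tube of \cite{l1}: write $x=(x',x_N)$, take $K=\{|x'|=\varepsilon\}$, and let $u=x_N$ inside the tube and $u=0$ outside. This function minimizes the energy in the complement of $K$, yet $\omega_2(0,r)$ grows as $r$ decreases from $1$ to $\varepsilon$. We therefore use the equilibrium of $K$ as well. The point is that the first variation of a symmetric pair along the vector field $(x',-x_N)/|x|^{N-1}$ has a nonnegative integrand, both in the volume and on $K$. For a minimizer, and for $R$ small, this gives
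\begin{equation}\label{intro}
\int_{B(0,R)\setminus K}\frac{|\nabla u|^2}{|x|^{N-1}}dx+\int_{K\cap B(0,R)}\frac{x_N^2}{|x|^{N+1}}dH^{N-1}\leq C .
\end{equation}
So the energy improves and $K$ becomes flat at small scales, without any initial flatness or separation. At large scales the same inequality classifies the symmetric global minimizers (their definition is recalled in Section \ref{quoted}).

\begin{theo}\label{th2}
Let $N\geq3$ and let $(u,K)$ be a reduced global minimizer in $\R^N$ which is invariant under the rotations about a line. Then $\nabla u=0$, and $K$ is empty or is a hyperplane orthogonal to this line.
\end{theo}

The method applies to every connected group of rotations that leaves two variables.

\begin{defin}
Let $N\geq 3$. A \emph{symmetry of codimension two} is a compact connected subgroup $G$ of $SO(N)$ whose principal orbits have dimension $N-2$.
\end{defin}

These groups are classified in \cite{hl} (see also \cite{pt}). We only need the following facts.

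\smallskip
(G1) There is a plane through $0$ which meets all the orbits orthogonally. It contains a sector $Q=\{re^{i\phi};\ r\geq 0,\ 0\leq\phi\leq\pi/\ell\}$, with $\ell\in\{1,2,3,4,6\}$, which meets each orbit exactly once. Thus $r=|x|$ and $\phi$ are functions on $\R^N\setminus\{0\}$. All the points of the interior $Q^\circ$ have the same stabilizer $H$. If $S:=G\cdot\partial Q$, the map $(y,\sigma H)\mapsto\sigma y$ is a diffeomorphism from $Q^\circ\times G/H$ onto $\R^N\setminus S$.

(G2) The orbit of $re^{i\phi}$ has $H^{N-2}$ measure $w=c\,r^{N-2}W(\phi)$, where
$$W(\phi)=\sin^{m_0}(\ell\phi/2)\cos^{m_1}(\ell\phi/2),\qquad m_0,m_1\geq1,\qquad \ell(m_0+m_1)=2(N-2).$$

(G3) If $x\neq0$ lies on the side $\phi=j\pi/\ell$ of $Q$ ($j=0,1$), the normal space to its orbit is $\R^{m_j+1}\times\R x$. The stabilizer of $x$ acts transitively on the spheres of the first factor.

\smallskip
When $\ell=1$ the orbits are those of $SO(N-1)$, and $S$ is the axis. The groups $SO(k)\times SO(N-k)$, $2\leq k\leq N-2$, have $\ell=2$. Let $\phi_*$ be the point where $W$ is maximal, and set
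$$Z:=G\cdot\{re^{i\phi_*};\ r\geq0\}.$$
This cone is a minimal hypersurface away from $0$. It is the hyperplane $\{x_N=0\}$ if $\ell=1$, and the Simons cone for $SO(4)\times SO(4)$. For $\ell\geq2$ it is not a hyperplane, since $G$ fixes no nonzero vector. Our main result, which contains Theorem \ref{th1}, is the following.

\begin{theo}\label{main}
Let $G$ be a symmetry of codimension two, let $\Omega$ and $g\in L^\infty(\Omega)$ be $G$-invariant, and let $(u,K)$ be any minimizer. Set $\Gamma:=K\cap Q$.

$i)$ The function $u$ and the set $K$ are $G$-invariant, so that $K=G\cdot\Gamma$.

$ii)$ Near each $x\in\Gamma\cap Q^\circ$, the set $\Gamma$ is a $C^{1,\alpha}$ arc through $x$, or a $C^1$ arc ending at $x$, or the union of three $C^1$ arcs meeting at $x$ at $120^\circ$.

$iii)$ Every point of $K\cap S$ is regular, except for the origin when $\ell\geq2$. If $\ell\geq 2$ and $0\in K$, then $N\geq8$, the origin is isolated in $\Sing(K)$, and near it $\Gamma$ is a single $C^1$ arc tangent to $Z$.

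$iv)$ The set $\Sing(K)$ is a locally finite union of orbits, and so has locally finite $H^{N-2}$ measure. Moreover $\nabla u\in L^{4,\infty}_{loc}(\Omega)$.
\end{theo}

The symmetry is used in an essential way. De Giorgi's conjectures for arbitrary data are not settled here.

Section \ref{mono} contains the proof of \eqref{intro} and of its analogue for each group $G$. Section \ref{lemmas} lists the results that we quote and shows that minimizers are symmetric. The slicing used there is of the same kind as in the proof that the product of a global minimizer by a line is a global minimizer \cite[Section 76]{d}.

In Section \ref{tip} we prove that a crack-tip of the weighted planar problem has a tangent. The argument is short and needs no linearization. It combines Bonnet's monotonicity computation \cite{b} with the conservation laws for translations and rotations. These laws are classical (see \cite{dlf}); the second one is important in \cite{am,dlfg}, and related computations on circles appear in \cite{dl,fi}.

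The theorems are proved in Section \ref{final}, by blow-up.

\section{Monotonicity at a center of symmetry}\label{mono}

In this section $G$ is a fixed symmetry of codimension two. Let $K$ be a closed $(N-1)$-rectifiable set with unit normal $\nu$, and let $u$ be locally $W^{1,2}$ in the complement of $K$. We set $\mu:=|\nabla u|^2dx+H^{N-1}|_K$. For a $C^1$ vector field $X$ with compact support, the first variation is
$$\delta(X):=\int\big(|\nabla u|^2\dv X-2\nabla u\cdot DX\,\nabla u\big)dx+\int_K\big(\dv X-\nu\cdot DX\,\nu\big)dH^{N-1}.$$

\begin{defin}[Hypothesis $\mathcal S$]
The pair $(u,K)$ satisfies Hypothesis $\mathcal S$ in $B(0,R)$, with constants $A\geq1$ and $\Lambda\geq0$, if:

$i)$ $\nabla u$ and $\nu$ are almost everywhere orthogonal to the orbits of $G$;

$ii)$ for each ball $B(x,r)\subset B(0,R)$ we have $\mu(B(x,r))\leq Ar^{N-1}$, and also $H^{N-1}(K\cap B(x,r))\geq A^{-1}r^{N-1}$ if $x\in K$;

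$iii)$ for each $X\in C^1_c(B(0,R),\R^N)$,
\begin{equation}\label{stat}
|\delta(X)|\leq\Lambda\int|X||\nabla u|dx+\Lambda\int_K|X|dH^{N-1}.
\end{equation}
\end{defin}

By (G3), $S$ is a cone over two compact manifolds and has dimension at most $N-2$. Hence $S\cap B(0,3r)$ can be covered by $Ct^{2-N}$ balls of radius $tr$. For $t$ small and $r\leq 2R/5$, $ii)$ then gives
\begin{equation}\label{tube}
\mu(V_{t,r})\leq Ct\,r^{N-1},\qquad V_{t,r}:=\{x\in B(0,2r);\ \dist(x,S)<tr\}.
\end{equation}

\begin{lem}\label{field}
There are $c>0$, $\gamma>1$ and a vector field $X$, homogeneous of degree $2-N$, with the following properties. Set $\kappa:=1$ if $\ell=1$ and $\kappa:=W(\phi)^\gamma$ if $\ell\geq2$. For $x\notin S$ and for every unit vector $\xi$ orthogonal to the orbit at $x$,
\begin{equation}\label{pos}
\dv X-2\,\xi\cdot DX\xi\geq\frac{c\,\kappa}{|x|^{N-1}},\qquad
\dv X-\xi\cdot DX\xi\geq\frac{c\,\kappa\,\dist(x,Z)^2}{|x|^{N+1}}.
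\end{equation}
If $\ell=1$, $X$ is smooth on $\R^N\setminus\{0\}$. If $\ell\geq2$, $X$ is smooth on $\R^N\setminus S$ and $|X|\leq C\dist(x,S)^{\gamma-1}$ on the unit sphere.
\end{lem}

{\bf Proof :} Suppose first that $\ell=1$, and take $X=r^{1-N}(x',-x_N)$. Put $s=x_N/r$. The vector $\xi$ has the form $\xi_1x'/|x'|+\xi_2e_N$. We compute
$$r^{N-1}\dv X=2(N-1)s^2-1,\qquad r^{N-1}\,\xi\cdot DX\xi=(N-1)s^2-(N-2)\xi_1^2-\xi_2^2,$$
where the terms in $\xi_1\xi_2$ cancel. Therefore
\begin{align*}
r^{N-1}(\dv X-2\,\xi\cdot DX\xi)&=(2N-5)\xi_1^2+\xi_2^2,\\
r^{N-1}(\dv X-\xi\cdot DX\xi)&=(N-1)s^2+(N-3)\xi_1^2 ,
\end{align*}
and \eqref{pos} holds with $c=1$ because $N\geq3$.

Now let $\ell\geq2$ and $n:=N-2$. Let $X$ be the $G$-equivariant field given on $Q^\circ$ by
$$Y=r^{-n}\big(a(\phi)e_r+b(\phi)e_\phi\big),\qquad a:=(n+1)W^\gamma,\qquad b:=(W^\gamma)' .$$
The bound on $|X|$ near $S$ holds because $m_0,m_1\geq1$. It is enough to check \eqref{pos} on $Q^\circ$. There $\xi=\xi_1e_r+\xi_2e_\phi$, $DX\xi=DY\xi$ and $\dv X=w^{-1}\dv(wY)$. With $h:=\log W$ this gives
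\begin{align*}
r^{n+1}\dv X&=a+b'+bh',\\
r^{n+1}\,\xi\cdot DX\xi&=-na\,\xi_1^2+(a+b')\xi_2^2+\big(a'-(n+1)b\big)\xi_1\xi_2 .
\end{align*}
The last coefficient vanishes. Since $b=\gamma h'\kappa$ and $b'=\gamma(h''+\gamma h'^2)\kappa$, we obtain
\begin{align}
r^{n+1}(\dv X-2\,\xi\cdot DX\xi)&=\kappa\big[\big(F_1+n(n+1)\big)\xi_1^2+F_2\,\xi_2^2\big],\label{f1}\\
r^{n+1}(\dv X-\xi\cdot DX\xi)&=\kappa\big[F_1\,\xi_1^2+\gamma h'^2\xi_2^2\big],\label{f2}
\end{align}
where
$$F_1:=(n+1)^2+\gamma\big(h''+(\gamma+1)h'^2\big),\qquad F_2:=\gamma\big(-h''-(\gamma-1)h'^2\big)-(n+1).$$

To estimate these functions, set $s_0=m_0\cot(\ell\phi/2)$ and $s_1=m_1\tan(\ell\phi/2)$. Then $s_0s_1=m_0m_1$, and
$$h'^2=\frac{\ell^2}4\big(s_0^2+s_1^2-2m_0m_1\big),\qquad -h''=\frac{\ell^2}4\Big(m_0+m_1+\frac{s_0^2}{m_0}+\frac{s_1^2}{m_1}\Big).$$
Recall that $\ell(m_0+m_1)=2n$ and $\ell\geq2$, so that $1\leq m_j\leq n$. We get the three inequalities
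$$-h''\geq\frac{\ell^2}4(m_0+m_1+2)\geq n+2,\qquad h'^2\leq -n\,h'',$$
$$h''+h'^2\geq-\frac{\ell^2}4(m_0+m_1+2m_0m_1)\geq-\frac{\ell^2}4(m_0+m_1)^2=-n^2 .$$
It follows that, for $1\leq\gamma\leq 1+1/n$,
$$F_1\geq(n+1)^2-\gamma n^2,\qquad F_2\geq\gamma\big(1-(\gamma-1)n\big)(n+2)-(n+1).$$
Both right-hand sides are positive for $\gamma=1$, and we fix $\gamma>1$ for which they are still positive. Finally, $h'(\phi_*)=0$ and $-h''\geq1$, so $|h'(\phi)|\geq|\phi-\phi_*|\geq\dist(x,Z)/|x|$. Since $\dist(x,Z)\leq|x|$, \eqref{pos} follows from \eqref{f1} and \eqref{f2}.\qed

\begin{lem}\label{ineq}
If $(u,K)$ satisfies Hypothesis $\mathcal S$ in $B(0,R)$, then
\begin{equation}\label{key}
\int_{B(0,R/2)}\frac{\kappa|\nabla u|^2}{|x|^{N-1}}dx+\int_{K\cap B(0,R/2)}\frac{\kappa\dist(x,Z)^2}{|x|^{N+1}}dH^{N-1}\leq C\big(1+\Lambda(R+R^{3/2})\big),
\end{equation}
where $C$ depends only on $G$ and $A$.
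\end{lem}

{\bf Proof :} Let $0<\rho<R/4$. Take a radial cut-off function $0\leq\zeta\leq1$, supported in $\{\rho\leq|x|\leq3R/4\}$, equal to $1$ on $\{2\rho\leq|x|\leq R/2\}$, and such that $|\nabla\zeta|\leq C/|x|$. If $\ell=1$ set $\eta=1$. Otherwise let $\eta$ be a function of $\phi$ with values in $[0,1]$, which vanishes at distance less than $t$ from $0$ and $\pi/\ell$, equals $1$ at distance more than $2t$, and satisfies $|\eta'|\leq C/t$.

We apply \eqref{stat} to $\zeta\eta X$. By \eqref{pos}, the two integrals of \eqref{key}, taken with the additional factor $\zeta\eta$, are bounded by a constant times
$$\int|\nabla\zeta||X|d\mu+\int\zeta|\nabla\eta||X|d\mu+\Lambda\int\zeta|X||\nabla u|dx+\Lambda\int_K\zeta|X|dH^{N-1}.$$
We have $|X|\leq C|x|^{2-N}$. The first term lives on two annuli, and is at most $C$ by the upper density bound. Summing over dyadic annuli, with the Cauchy-Schwarz inequality for the volume term, bounds the last two terms by $C\Lambda(R^{3/2}+R)$. The second term is present only when $\ell\geq 2$. By \eqref{tube} it is at most $C(\rho,R)\,t^{-1}\,t^{\gamma-1}\,t$, which tends to $0$ with $t$. We let $t$ and then $\rho$ tend to $0$, and conclude by Fatou's lemma.\qed

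\medskip
When $\Lambda=0$, this computation says that the flux of the stress tensor against $X$ through $\partial B(0,r)$ is a bounded nondecreasing function of $r$. We only use the integrated form \eqref{key}. Set
$$\beta(r):=\frac1r\sup\{\dist(x,Z);\ x\in K\cap B(0,r)\},$$
with $\beta(r)=0$ if $K$ does not meet the ball.

\begin{lem}\label{decay}
Under Hypothesis $\mathcal S$, $\omega_2(0,r)$ and $\beta(r)$ tend to $0$ as $r\to0$. If Hypothesis $\mathcal S$ holds for all $R$, with $\Lambda=0$ and a fixed $A$, they also tend to $0$ as $r\to\infty$.
\end{lem}

{\bf Proof :} Fix a small $t>0$. In both cases the integrals of \eqref{key}, restricted to $\{tr\leq|x|\leq2r\}$, tend to $0$. On $B(0,2r)\setminus V_{t,r}$ we have $|x|\geq tr$ and $\kappa\geq c(t)>0$. Together with \eqref{tube}, this gives $\limsup\omega_2(0,r)\leq Ct$. Hence $\omega_2(0,r)$ tends to $0$.

Suppose that $\beta(r)>2\tau>0$ along a sequence of radii. Take $x\in K\cap B(0,r)$ with $\dist(x,Z)\geq2\tau r$. The set $K\cap B(x,\tau r)\setminus V_{t,r}$ lies at distance at least $\tau r$ from $Z$, and its measure is at least $(A^{-1}\tau^{N-1}-Ct)r^{N-1}$. If $t$ is small in terms of $\tau$, its contribution to the second integral does not tend to $0$. This is a contradiction.\qed

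\section{Some lemmas on minimizers}\label{lemmas}

\subsection{The results that we quote}\label{quoted}

In this subsection $N\geq2$. Write $\mathcal E(u,K;B):=\int_{B\setminus K}|\nabla u|^2dx+H^{N-1}(K\cap B)$. A reduced pair is an \emph{almost minimizer} if
$$\mathcal E(u,K;B)\leq\mathcal E(v,L;B)+Cr^N$$
for every small ball $B$ of radius $r$ and every pair $(v,L)$ that agrees with $(u,K)$ outside a compact subset of $B$. Minimizers of $J$ are almost minimizers.

A \emph{global minimizer} \cite{b,d} is a pair in $\R^N$ which satisfies this inequality with $C=0$ in every ball $B$, for the competitors such that any two points outside $B$ that are separated by $K$ are also separated by $L$.

\smallskip
(K1) \emph{Weak formulation} (\cite{dcl}, \cite[Chapter 7]{afp}). A minimizer satisfies $|u|\leq\|g\|_\infty$ and $u\in SBV(\Omega)$. The set $K$ differs from the jump set $J_u$ by an $H^{N-1}$-null set, and $u$ minimizes $\int(|\nabla v|^2+(v-g)^2)+H^{N-1}(J_v)$ over $SBV(\Omega)$.

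\smallskip
(K2) \emph{Density} (\cite{afp,d}). For an almost minimizer, $K$ is rectifiable and the two bounds in $ii)$ of Hypothesis $\mathcal S$ hold in small balls. For a reduced global minimizer the same is true in all balls.

\smallskip
(K3) \emph{Blow-up} (\cite[Proposition 37.8, Corollary 38.48, Proposition 40.9]{d}). Let $(u,K)$ be an almost minimizer, $x\in K$ and $r_k\to0$. Set $u_k(y)=r_k^{-1/2}u(x+r_ky)$ and $K_k=(K-x)/r_k$. Along a subsequence, $K_k\to L$ locally in the Hausdorff distance and $\nabla u_k\to\nabla v$ in $L^2_{loc}(\R^N)$, where $(v,L)$ is a reduced global minimizer. We call it a blow-up at $x$.

\smallskip
(K4) \emph{Flat points} (\cite[Chapter 8]{afp}, \cite[Section 75]{d}). There are $c,\alpha>0$, and for each $\eta>0$ there is an $\varepsilon>0$, with the following property. Let $(u,K)$ be an almost minimizer, $x\in K$, and let $r$ be small. Suppose that $\omega_2(x,r)\leq\varepsilon$ and that $K\cap B(x,r)$ lies within distance $\varepsilon r$ of a hyperplane $P$. Then $K$ coincides in $B(x,cr)$ with a graph over $P$, whose $C^{1,\alpha}$ norm after rescaling by $1/r$ is at most $\eta$. For reduced global minimizers there is no restriction on $r$.

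\smallskip
(K5) \emph{Planar global minimizers} (\cite{b,dl,dea}). If $(v,L)$ is a reduced global minimizer in $\R^2$ and $L\neq\emptyset$, there are two cases. Either $\nabla v=0$ and $L$ is a line or a propeller (three half-lines at $120^\circ$). Or $(v,L)$ is a crack-tip: $L$ is a half-line and, in polar coordinates $0<\theta<2\pi$ about its endpoint, $v=\text{const}\pm\sqrt{2r/\pi}\cos(\theta/2)$.

The result of \cite{dea} is stated for the generalized global minimizers of \cite{dlf}, and this is enough. If $\R^2\setminus L$ is disconnected, the conclusion is in \cite{dl}. If it is connected, the separation condition is void, so $(v,L)$ is an absolute minimizer in the plane and belongs to that class.

\smallskip
(K6) \emph{Triple points} (\cite[Section 53]{d}). If a planar almost minimizer has a blow-up at $x$ which is a propeller centered at $0$, then near $x$ its singular set consists of three $C^1$ arcs meeting at $x$ at $120^\circ$.

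\subsection{The Symmetry Lemma}

From now on $G$, $\Omega$, $g$ and $(u,K)$ are as in Theorem \ref{main}. For planar pairs in $\Omega':=\Omega\cap Q^\circ$ we define
$$I(v,L):=\int_{\Omega'\setminus L}\big(|\nabla v|^2+(v-g)^2\big)w\,dy+\int_Lw\,dH^1 .$$
The restriction of $(u,K)$ to $\Omega'$ is called the \emph{profile}, and is denoted by $(u,\Gamma)$.

\begin{lem}[Symmetry]\label{sym}
The pair $(u,K)$ is $G$-invariant. Its profile minimizes $I$, and is a planar almost minimizer locally in $\Omega'$. If $0\in\Omega$, then $(u,K)$ satisfies Hypothesis $\mathcal S$ in a small ball $B(0,R)$.
\end{lem}

{\bf Proof :} We first show that
\begin{equation}\label{lift}
I(v,L)\geq J(u,K)\quad\text{for every planar pair }(v,L).
\end{equation}
We may assume that $I(v,L)<\infty$ and, by truncation, that $v$ is bounded. Then $v\in SBV_{loc}(\Omega')$ and $H^1(J_v\setminus L)=0$ \cite[Proposition 4.4]{afp}. By (G1) and (G2), the invariant extension of $v$ is in $SBV(\Omega\setminus S)$ and its weak energy is at most $I(v,L)$. It is bounded and $S$ is a closed $H^{N-1}$-null set, so it is in $SBV(\Omega)$. Now (K1) gives \eqref{lift}.

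For $\sigma\in G/H$ consider the slice $u_\sigma(y):=u(\sigma y)$, $K_\sigma:=\{y\in\Omega';\ \sigma y\in K\}$. Let $d\sigma$ be the invariant probability measure on $G/H$, and let $\xi^\perp$ denote the component of a vector $\xi$ that is orthogonal to the orbit. The projection of $\R^N\setminus S$ onto $G/H$ has coarea factor $1/w$, and its restriction to $K$ has coarea factor $|\nu^\perp|/w$. Hence
$$\int_{G/H}I(u_\sigma,K_\sigma)d\sigma=\int_{\Omega\setminus K}\big(|(\nabla u)^\perp|^2+(u-g)^2\big)dx+\int_K|\nu^\perp|dH^{N-1}\leq J(u,K).$$
By \eqref{lift} this is an equality, so $\nabla u$ and $\nu$ are orthogonal to the orbits. Thus the measure $Du=\nabla u\,dx+(u^+-u^-)\nu H^{N-1}|_K$ annihilates the vector fields that generate $G$. Since $G$ is connected, $u$ is invariant. So is $K$, which is the support of $H^{N-1}|_{J_u}$. All the slices are now equal, hence $I(u,\Gamma)=J(u,K)$, and the profile minimizes $I$.

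Let $B$ be a disc of radius $r$ in a fixed compact subset of $\Omega'$. Replacing $\Gamma$ by a circle in $B$ shows that $\mathcal E(u,\Gamma;B)\leq Cr$. Moreover $\max_Bw\leq(1+Cr)\min_Bw$, and for truncated competitors the term $(v-g)^2$ contributes at most $Cr^2$. So the profile is an almost minimizer.

It remains to check \eqref{stat}, since the density bounds come from (K2). Let $\Phi_t$ be the flow of $X$, and compare $(u,K)$ with $(u\circ\Phi_t^{-1},\Phi_t(K))$. The energy $\mathcal E$ changes by $t\delta(X)+o(t)$. The term $\int(u-g)^2$ changes by at most
$$4\|g\|_\infty\int|u\circ\Phi_t^{-1}-u|dx\leq4\|g\|_\infty|t|\int|X|\,d|Du|+o(t).$$
Using both signs of $t$, and $|u^+-u^-|\leq2\|g\|_\infty$, we get \eqref{stat}.\qed

\medskip
Images by such flows are also admissible competitors for a global minimizer. So a global minimizer satisfies $\delta(X)=0$ for all $X$.

\subsection{The Annulus Lemma}

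The next lemma applies to $(u,K)$ in $\Omega$, and also to its profile in $\Omega'$.

\begin{lem}[Annulus]\label{annulus}
Let $x\in K$. Suppose that for every blow-up $(v,L)$ at $x$, the set $L$ is a cone, $L\setminus\{0\}$ is a smooth hypersurface, and $\nabla v$ is locally bounded in $\R^N\setminus\{0\}$. Then all the points of $K$ in a punctured neighborhood of $x$ are regular, and
\begin{equation}\label{grad}
|\nabla u(y)|\leq C|y-x|^{-1/2}\quad\text{for $y$ near $x$.}
\end{equation}
Moreover, in (K3) the sets $K_k$ converge to $L$ in $C^1$, as graphs over $L$, locally in $\R^N\setminus\{0\}$.
\end{lem}

{\bf Proof :} Consider a convergent sequence as in (K3), and let $y\in L\setminus\{0\}$. The flatness of $L$ and the normalized energy of $v$ in $B(y,t)$ tend to $0$ with $t$. So for a fixed small $t$ and all large $k$, (K4) applies to $(u_k,K_k)$ in a ball of radius $t/2$ centered close to $y$. Near $y$ the sets $K_k$ are therefore graphs which are bounded in $C^{1,\alpha}$, and they converge to $L$ in $C^1$.

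Off the singular set, $u$ solves $\Delta u=u-g$, or $\dv(w\nabla u)=w(u-g)$ for the profile, with a Neumann condition on each side of these graphs. By the Schauder estimates, $u_k$ is $C^1$ up to each side and $\nabla u_k$ is bounded near $y$, uniformly in $k$. Near a point $y\notin L$ the same bound comes from interior estimates.

Thus every sequence $r_k\to0$ has a subsequence along which, in $\{1/2\leq|y|\leq2\}$, the set $K_k$ is regular and $\nabla u_k$ is uniformly bounded. The lemma follows by contradiction.\qed

\section{Existence of a tangent at a crack-tip}\label{tip}

This section takes place in the plane, which we identify with $\mathbb C$.

\begin{lem}\label{tangent}
Let $x\in\Gamma\cap Q^\circ$. Suppose that every blow-up of the profile at $x$ is a crack-tip with endpoint $0$. Then near $x$ the set $\Gamma$ is a $C^1$ arc ending at $x$.
\end{lem}

{\bf Proof :} We translate so that $x=0$, and divide $w$ by a constant so that $w=1+O(|y|)$. By Lemma \ref{annulus}, each small circle $\partial B(0,r)$ meets $\Gamma$ at exactly one point $re^{i\vartheta(r)}$, the function $\vartheta$ is $C^1$, and $r\vartheta'(r)\to0$. Let $\psi(r):=\arctan(r\vartheta'(r))$, so that the outward unit tangent to $\Gamma$ is $\tau=e^{i(\vartheta+\psi)}$. Since $\psi\to0$, we only have to show that $\vartheta(r)$ has a limit as $r\to0$.

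Set $e(r):=\omega_2(0,r)$, the planar normalized energy. It tends to $1$, which is its value for the crack-tip. We parametrize $\partial B(0,r)\setminus\Gamma$ by $re^{i(\vartheta(r)+\theta)}$, $0<\theta<2\pi$, and write
$$\nabla u=r^{-1/2}(p\,e_r-q\,e_\theta),\qquad p=\sum_{k\geq0}p_k\cos\frac{k\theta}2,\qquad q=\sum_{k\geq1}q_k\sin\frac{k\theta}2 .$$
By \eqref{grad}, $p$ and $q$ are bounded uniformly in $r$. We separate the crack-tip mode by setting
$$p+iq=(a+f)e^{i\theta/2},\qquad a:=\frac{p_1+q_1}2,\qquad D(r):=\int_0^{2\pi}|f|^2d\theta .$$
Then $\operatorname{Re}\int f\,d\theta=0$, and consequently
\begin{equation}\label{t1}
(re)'=\int_0^{2\pi}(p^2+q^2)d\theta=2\pi a^2+D,\qquad D\geq\pi\sum_{k\geq2}(p_k^2+q_k^2).
\end{equation}

We begin with the energy. Let $\bar u$ be the mean value of $u$ on the circle, so that $u-\bar u=\sqrt r\sum_{k\geq1}\frac2kq_k\cos\frac{k\theta}2$ there. We test the Neumann problem for $u$ in $B(0,r)\setminus\Gamma$ with $u-\bar u$. The weight and the term $u-g$ produce errors $O(r^2)$, and we find
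\begin{equation}\label{t2}
e=\pi\sum_{k\geq1}\frac2kp_kq_k+O(r)\leq2\pi a^2+\frac D2+Cr .
\end{equation}
Subtracting this from \eqref{t1} gives a quantitative form of Bonnet's monotonicity,
\begin{equation}\label{t3}
re'\geq\frac D2-Cr .
\end{equation}

Next come the conservation laws. We vary $I$ along the field $X/w$, as in the proof of Lemma \ref{sym}. The terms that contain $\nabla w$ are bounded by $C\int|X|d\mu$. So the unweighted planar first variation satisfies
$$|\delta(X)|\leq C\int|X|\,d\mu+C\int|X||\nabla u|dy$$
for $X$ supported near $0$. Take $X=\zeta(|y|)X_0$, where $X_0$ is a constant vector or $X_0(y)=iy$. Since $DX_0$ is antisymmetric, only $\zeta'$ contributes to $\delta(X)$. Letting $\zeta$ tend to the characteristic function of $[0,r]$, we get
$$\int_{\partial B(0,r)}\big(|\nabla u|^2X_0\cdot e_r-2\,\partial_ru\,X_0\cdot\nabla u\big)dH^1+\tau\cdot X_0(re^{i\vartheta(r)})=O\Big(r\sup_{B(0,r)}|X_0|\Big).$$
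For the given $r$ we choose first the constant vector $X_0=e^{i\vartheta(r)}$, and then $X_0=iy$. This yields
\begin{align}
\cos\psi&=\operatorname{Re}\int_0^{2\pi}(p+iq)^2e^{-i\theta}d\theta+O(r)=2\pi a^2+\operatorname{Re}\int_0^{2\pi}f^2d\theta+O(r),\label{t4}\\
-\sin\psi&=\operatorname{Im}\int_0^{2\pi}(p+iq)^2d\theta+O(r)=\operatorname{Im}\int_0^{2\pi}(2af+f^2)e^{i\theta}d\theta+O(r).\label{t5}
\end{align}

What matters is that \eqref{t4} has no term linear in $f$. It gives $2\pi a^2\leq1+D+Cr$, and then \eqref{t2} and \eqref{t3} imply
$$e-1\leq\frac32D+Cr\leq3re'+Cr .$$
In other words $\big(r^{-1/3}(e-1)\big)'\geq-Cr^{-1/3}$. Integrating from $r$ to a fixed radius, we obtain $e(r)-1\leq Cr^{1/3}$. Since $e$ tends to $1$ at $0$, \eqref{t3} now gives
$$\int_0^rD(t)\frac{dt}t\leq2(e(r)-1)+Cr\leq Cr^{1/3}.$$
Finally, $a$ and $f$ are bounded and $\psi\to0$, so \eqref{t5} shows that $|r\vartheta'|\leq C(\sqrt D+r)$. By the Cauchy-Schwarz inequality,
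$$\int_{r/2}^r|\vartheta'(t)|dt\leq Cr^{1/6}.$$
Summing over dyadic radii shows that $\vartheta$ has a limit.\qed

\section{Regularity of the singular set}\label{final}

{\bf Proof of Theorem \ref{th2} :} Take $G=SO(N-1)$. By (K2), the pair $(u,K)$ satisfies Hypothesis $\mathcal S$ for every $R$, with $\Lambda=0$ and a fixed $A$. By Lemma \ref{decay}, $\omega_2(0,r)$ and $\beta(r)$ tend to $0$ as $r\to\infty$.

Suppose that $K$ contains a point $x$, and let $\eta>0$. Then (K4) applies in $B(x,r)$ for all large $r$, with $P=\{x_N=0\}$. So $K$ is an entire graph over $P$ with slope at most $\eta$. Since $\eta$ is arbitrary, $K$ is a hyperplane parallel to $P$.

In all cases, the restriction of $u$ to a component of $\R^N\setminus K$ extends, by reflection if necessary, to an entire harmonic function. Its energy in $B(0,r)$ is $O(r^{N-1})$, hence it is constant.\qed

\bigskip
{\bf Proof of Theorem \ref{main} :} Assertion $i)$ is contained in Lemma \ref{sym}. We study the points of $\Gamma$ according to their position in $Q$.

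\medskip
\emph{Interior points.} Let $x\in\Gamma\cap Q^\circ$. The blow-ups $(v,L)$ of the profile at $x$ are listed in (K5), and they satisfy $0\in L$. Suppose that for one of them $L$ is a line, or has its vertex or endpoint away from $0$. Then $L$ is flat and $\nabla v$ is bounded near $0$. So (K4) applies to the profile in $B(x,tr_k)$ for $t$ small and $k$ large, and $\Gamma$ is a $C^{1,\alpha}$ arc near $x$.

If one blow-up is a propeller centered at $0$, then (K6) gives three $C^1$ arcs. By (K5), all the blow-ups at $x$ are then this propeller, with $\nabla v=0$. In the remaining case every blow-up is a crack-tip with endpoint $0$, and Lemma \ref{tangent} applies. This proves $ii)$. In the last two cases Lemma \ref{annulus} shows that the other points of $\Gamma$ near $x$ are regular, and that \eqref{grad} holds for the profile.

\medskip
\emph{The axis, when $\ell=1$.} After a translation along the axis, the point is the origin. By Lemmas \ref{sym} and \ref{decay}, $\omega_2(0,r)$ and $\beta(r)$ tend to $0$. Since $Z$ is a hyperplane, the point is regular by (K4).

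\medskip
\emph{The sides, when $\ell\geq2$.} Let $x\in\Gamma\cap\partial Q$, $x\neq0$. Let $T$ be the tangent space at $x$ to its orbit. By (G3), $T^\perp=\R^{m+1}\times\R x$ with $m\geq1$. Let $(v,L)$ be a blow-up of $(u,K)$ at $x$, now taken in $\R^N$.

Let $M$ be a matrix in the Lie algebra of $G$. The set $K_k$ is invariant under the maps $y\mapsto r_k^{-1}\big(e^{tr_kM}(x+r_ky)-x\big)$, which converge to the translations $y\mapsto y+tMx$. It is also invariant under the stabilizer of $x$. In the same way, $\nabla u_k(y)\cdot(Mx+r_kMy)=0$. In the limit this gives $\nabla v\cdot Mx=0$, and also $\nabla v(y)\cdot My=0$ whenever $Mx=0$. It follows that $L=T\times L'$, where $L'\subset T^\perp$ is a set of revolution about $\R x$. It also follows that $v$ is a function $v'$ of the variable in $T^\perp$, whose gradient is orthogonal to the spheres of revolution.

The pair $(v',L')$ inherits rectifiability and the density bounds from $(v,L)$, in dimension $m+2$. Its first variation vanishes. To see this, test $(v,L)$ with $\chi(z)X(y')$, where $\chi\in C_c^\infty(T)$ has integral $1$ and $X$ is a vector field on $T^\perp$. The terms with $\nabla\chi$ vanish, because $X$, $\nabla v$ and $\nu$ take their values in $T^\perp$.

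Hence $(v',L')$ satisfies Hypothesis $\mathcal S$ in $\R^{m+2}$ for the group $SO(m+1)$. By Lemma \ref{decay}, the normalized energy of $v$ and the flatness of $L$ in $B(0,2t)$ are as small as we wish if $t$ is small. We fix such a $t$. For $k$ large, (K4) applies to $(u,K)$ in $B(x,tr_k)$, and $x$ is regular.

\medskip
\emph{The origin, when $\ell\geq2$.} Suppose that $0\in K$, and let $(v,L)$ be any blow-up at $0$. By Lemmas \ref{sym} and \ref{decay}, $\nabla v=0$ and $L\subset Z$. The set $L$ is reduced and contains $0$, so $L\setminus\{0\}$ is not empty. Near each of its points it is a hypersurface, by (K4). It is therefore open and closed in the connected hypersurface $Z\setminus\{0\}$, and $L=Z$.

By Lemma \ref{annulus}, the other points of $K$ near $0$ are regular, \eqref{grad} holds, and $K/r$ converges to $Z$ in $C^1$ away from $0$. So near the origin $\Gamma$ is a curve $re^{i\phi(r)}$, with $\phi(r)\to\phi_*$ and $r\phi'(r)\to0$. This is a $C^1$ arc tangent to $Z$.

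Moreover $(v,Z)$ is a global minimizer with $\nabla v=0$. Thus no compactly supported flow decreases the area of $Z$, and $Z$ is a stable minimal cone. It is smooth away from $0$ and is not a hyperplane, so $N\geq8$ by Simons' theorem \cite{si}. This completes the proof of $iii)$.

\medskip
\emph{Conclusion.} We have shown that every point of $\Omega$ has a neighborhood which meets at most one orbit contained in $\Sing(K)$. The orbits are compact manifolds of dimension at most $N-2$, so $\Sing(K)$ has locally finite $H^{N-2}$ measure.

Away from $\Sing(K)$ the gradient is locally bounded, by the Schauder estimates. Near an orbit $O\subset\Sing(K)$, \eqref{grad} gives $|\nabla u|\leq C\dist(\cdot,O)^{-1/2}$. So there, for $\lambda$ large, the set $\{|\nabla u|>\lambda\}$ lies within distance $C\lambda^{-2}$ of $O$. Since $O$ has codimension at least two, this set has measure at most $C\lambda^{-4}$. Hence $\nabla u\in L^{4,\infty}_{loc}(\Omega)$, and $iv)$ is proved.\qed

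\medskip
Theorem \ref{th1} is the case $N=3$, $G=SO(2)$.

\end{document}
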